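# On the degrees in which the Frobenius twist of unstable modules is injective

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Frobenius twist is injective on the extension groups of strict polynomial functors. For unstable modules its role is played by the double functor $\Phi$. Nguyen The Cuong proved that $\Phi$ is injective on $\mathrm{Ext}^d_{\mathcal U}(\Phi^rF(1),\Phi^rF(1))$ for all $r$ when $d\le 49$ or $d$ is close to a power of $2$, and conjectured this for every $d$. We show that the number of such degrees $d\le N$ has exact order $N^{\log_2(2\cos(\pi/7))}$, and we give a criterion in terms of the binary digits of $d$. We also locate the first failure for each $r\ge 4$. The proofs combine a periodicity isomorphism with a non-vanishing theorem for the cohomology of the Steenrod algebra.

## 1. Introduction

In positive characteristic, twisting representations of $GL_n$ by the Frobenius endomorphism induces monomorphisms between their extension groups [Ja03, II.10]. The same holds for strict polynomial functors [FFSS99]. Let $\mathcal U$ be the category of unstable modules over the mod $2$ Steenrod algebra $\mathcal A$. Hai [Ha10] constructed an exact functor from strict polynomial functors to $\mathcal U$ which sends the identity functor to $F(1)$ and the twist to $\Phi$. This leads to the morphisms
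$$\Phi_r^d:\mathrm{Ext}^d_{\mathcal U}(\Phi^rF(1),\Phi^rF(1))\longrightarrow \mathrm{Ext}^d_{\mathcal U}(\Phi^{r+1}F(1),\Phi^{r+1}F(1))$$
and to the set
$$\mathcal I=\{d\ge0:\ \Phi^d_r\text{ is injective for all } r\ge0\}.$$

Nguyen and Schwartz [NS14] showed that these systems stabilize. The main theorem of [Ng15] says that $\mathcal I$ contains $[0,49]$ and the intervals $[2^n-32,2^n+2]$ for $n\ge6$, and that paper conjectures that $\mathcal I=\mathbb N$. The theorem covers $O(\log N)$ of the degrees below $N$. We find the true size of $\mathcal I$.

**Theorem 6.2.** *Let $\beta=2\cos(\pi/7)=1.8019\ldots$. There is a constant $\kappa>0$ such that*
$$\#\big(\mathcal I\cap[2^n,2^{n+1})\big)=\kappa\,\beta^n+O(2^{5n/7}).$$

Thus $\#(\mathcal I\cap[0,N])\asymp N^{0.8495\ldots}$, and the conjecture fails in almost every degree. The count comes from a criterion on binary digits. Let $d_a\in[0,2^{a+1})$ be the residue of $d$ modulo $2^{a+1}$. We call $a$ *critical* for $d$ if
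$$a\ge5,\qquad 2^{a+1}\le d,\qquad 6\le d_a\le (2^a+4)/3 .$$

**Theorem 6.1.** *There is an absolute constant $C$ with the following property.*

1. *If no integer is critical for $d$, then $d\in\mathcal I$.*
2. *If $a$ is the largest critical integer, then $d\in\mathcal I$ if and only if $2^{a+1}+d_a\in\mathcal I$. Moreover $d\notin\mathcal I$ if $C\,2^{5a/7}\le d_a\le 2^a/3-C$.*

For instance, $\mathcal I$ contains $[0,69]$, the intervals $[2^n-51,2^n+5]$ for $n\ge6$, and every integer whose binary expansion has no two consecutive zeros. The next result fixes $r$ instead of $d$.

**Theorem 6.3.** *For $r\le1$, all the $\Phi^d_r$ are injective. For $r\ge2$ there is a least degree $D(r)$ in which $\Phi^d_r$ is not injective. One has $70\le D(2)\le74$, $70\le D(3)\le 72$, and for $r\ge4$*
$$D(r)=2^{r+2}+1+\min\{s\ge3:\mathrm{Ext}_{\mathcal A}^{s,2^r}(\mathbb F_2,\mathbb F_2)\ne0\}=2^{r+2}+O(2^{5r/7}).$$

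In particular $D(4)=70$, so the bound $69$ is optimal.

Theorem 6.1 leaves undecided $O(2^{5a/7})$ values of $d_a$ for each $a$. These produce the error term in Theorem 6.2. Deciding every pair $(d,r)$ would in particular decide which groups $\mathrm{Ext}_{\mathcal A}^{s,2^r}(\mathbb F_2,\mathbb F_2)$ vanish (Proposition 6.4).

The failures of injectivity come from Theorem A.1, which shows that the cohomology of $\mathcal A$ is nonzero at every lattice point of certain wedges. Its antecedents are the wedge of Mahowald and Tangora [MT68], its analysis in [MPT70], and Palmieri's description of this cohomology modulo nilpotents [Pa99]. Palmieri's theorem lifts unspecified powers of invariants, and Burklund [Bu22] estimates total ranks. Here we need prescribed bidegrees.

**Plan of the article.** Section 2 reduces the problem to the kernel of localization. Section 3 proves a periodicity isomorphism, which allows an induction on the digits of $d$. Section 4 shows that certain connecting morphisms vanish, and Section 5 shows that most of the others do not. Section 6 proves the three theorems and ends with a question. Theorem A.1 is proved in the appendix. The tables of [Ng15] are not used.

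## 2. Unstable modules and localization

We refer to [Sc94] for the category $\mathcal U$. We write $\mathrm{Ext}$ for $\mathrm{Ext}_{\mathcal U}$, $\Sigma^t$ for $\Sigma^t\mathbb F_2$, and $v$ for the $2$-adic valuation. In $\mathrm{Ext}_{\mathcal A}^{s,t}=\mathrm{Ext}_{\mathcal A}^{s,t}(\mathbb F_2,\mathbb F_2)$ we call $t$ the *weight*. Put
$$X_k=\Phi^kF(1),\qquad H_k=X_0/X_k .$$
The module $X_k$ has basis $u^{2^i}$, $i\ge k$. The natural map $\iota:\Phi X_k\to X_k$ is the inclusion of $X_{k+1}$, and its cokernel is $\Sigma^{2^k}$.

A finite module concentrated in degrees $[1,n]$ has an injective resolution of length at most $n-1$ by sums of Brown–Gitler modules $J(i)$, $i\le n$. Hence
$$\mathrm{Ext}^s(-,H_k)=0\ \text{ for } s\ge2^{k-1},\qquad \mathrm{Ext}^*(X_r,H_k)=0\ \text{ for } k\le r.\tag{1}$$

### 2.1. The localization of $F(1)$

Let $f:\mathcal U\to\mathcal F$ be the exact functor of [HLS93] to the category of functors on $\mathbb F_2$-vector spaces. It takes each inclusion $X_k\subset X_0$ to an isomorphism, and $fX_0$ is the identity functor $I$. Let $L\in D^+(\mathcal U)$ be the value at $I$ of the derived right adjoint of $f$, so that $\mathrm{Ext}^*(M,L)=\mathrm{Ext}^*_{\mathcal F}(fM,I)$. We use two results of [FLS94], in the form given in [Ng15, §2].

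- The algebra $\mathrm{Ext}^*_{\mathcal F}(I,I)$ is exterior on classes $e_k$ of degree $2^k$, $k\ge1$. It is therefore $\mathbb F_2$ in even degrees and $0$ in odd degrees.
- $H^0L=X_0$, and $H^iL\cong H_{v(i)}$ for $i>0$. The module $H^iL$ is generated by its degree one part, which is $\mathrm{Ext}^i_{\mathcal F}(I,I)$.

Let $T_k$ be the fibre of $X_k\to L$. Its cohomology consists of $H^1T_k=H_k$ and $H^{i+1}T_k=H_{v(i)}$ for $i>0$.

### 2.2. Reduction of the problem

The functor $f$ gives maps $\sigma:\mathrm{Ext}^d(X_r,X_k)\to\mathrm{Ext}^d_{\mathcal F}(I,I)$ compatible with Yoneda products. Let $K^d(r,k)$ be the kernel of $\sigma$, and put $K_r^d=K^d(r,0)$. A class outside the kernel is called *essential*. The kernel has codimension at most one, and it is the whole group if $d$ is odd. A product of essential classes is essential if their degrees have no binary digit in common.

Naturality of $\iota$ gives
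$$x\circ\iota=\iota\circ\Phi x\qquad\text{for }x\in\mathrm{Ext}^d(X_r,X_k).\tag{2}$$
In particular $\Phi$ preserves essential classes. Parts (a) and (b) below are from [Ng15, §2] and, without the explicit range, [NS14].

**Lemma 2.1.**

(a) *$\mathrm{Ext}^d(X_r,X_r)\cong\mathrm{Ext}^d(X_r,X_0)$, and $\Phi^d_r$ corresponds to restriction along $X_{r+1}\subset X_r$.*

(b) *$\sigma$ is bijective on $\mathrm{Ext}^d(X_r,X_0)$ for $d<2^{r+1}$.*

(c) *$\ker\Phi_r^d\subset K_r^d$, and $d\in\mathcal I$ if and only if $K^d_r=0$ for all $r$.*

(d) *If $x\in\mathrm{Ext}^j(X_r,X_{a+1})$ maps to zero in $\mathrm{Ext}^j(X_r,X_a)$, then its restriction to $X_{r+1}$ is zero.*

*Proof.* Part (a) follows from (1) and (2). We have $v(i)\le r$ for $0<i<2^{r+1}$, so (1) gives $\mathrm{Ext}^n(X_r,T_0)=0$ for $n\le2^{r+1}$. This proves (b). Restriction commutes with $\sigma$, so (c) follows from (a) and (b). Finally $x\circ\iota=\iota\circ\Phi x=\Phi(\iota\circ x)$, which proves (d). ∎

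## 3. A periodicity isomorphism

Let $k\ge1$. By Lemma 2.1(b) there is an essential class in $\mathrm{Ext}^{2^k}(X_k,X_0)$. By (1) it lifts to a class
$$\varepsilon_k\in\mathrm{Ext}^{2^k}(X_k,X_{k+1}).$$
The next proposition refines the periodicity theorem of [Ng15, §4], and like that theorem it rests on multiplication by $e_k$.

**Proposition 3.1.** *For $r\ge0$ and $0\le j<2^k$, composition with $X_k\xrightarrow{\varepsilon_k}X_{k+1}[2^k]\to X_0[2^k]$ gives isomorphisms*
$$\mathrm{Ext}^j(X_r,X_k)\cong\mathrm{Ext}^{2^k+j}(X_r,X_0),\qquad K^j(r,k)\cong K_r^{2^k+j}.$$

*Proof.* This morphism and $e_k:L\to L[2^k]$ extend to a morphism of triangles, with third component $\theta:T_k\to T_0[2^k]$.

Let $0\le i<2^k$. Both $H^{i+1}T_k$ and $H^{2^k+i+1}T_0$ are isomorphic to $H_{v(2^k+i)}$. The map between them is induced by $e_k$, so it sends generator to generator and is bijective. Hence $T_k\to(\tau_{>2^k}T_0)[2^k]$ induces isomorphisms on $\mathrm{Ext}^n(X_r,-)$ for $n\le2^k$.

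For even $i$ with $0<i<2^k$, the module $H^{i+1}T_0$ contributes to $\mathrm{Ext}^n(X_r,T_0)$ only for $n\le i+2^{v(i)-1}<2^k$, by (1). So $\mathrm{Ext}^n(X_r,\tau_{\le2^k}T_0)=0$ for $n\ge2^k$. It follows that $\theta$ induces isomorphisms on $\mathrm{Ext}^n(X_r,-)$ for $0\le n\le2^k$.

Multiplication by $e_k$ is bijective on $\mathrm{Ext}^n_{\mathcal F}(I,I)$ for $-1\le n<2^k$. The five lemma gives the first isomorphism, and compatibility with $\sigma$ gives the second. ∎

Put $S^s(r,a)=\mathrm{Ext}^s(X_r,\Sigma^{2^a})$, and let $\delta:S^s(r,a)\to\mathrm{Ext}^{s+1}(X_r,X_{a+1})$ be the connecting morphism.

**Corollary 3.2.** *Let $d=2^{a+1}+j$ with $a\ge1$ and $0\le j<2^{a+1}$, and let $d'=2^a+(j\bmod 2^a)$. There is an exact sequence*
$$\mathrm{Ext}^{j-1}(X_r,X_a)\to S^{j-1}(r,a)\xrightarrow{\ \delta\ }K_r^d\to K_r^{d'}\to S^j(r,a),$$
*and the image of $\delta$ lies in $\ker\Phi_r^d$.*

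*Proof.* The long exact sequence of $X_{a+1}\to X_a\to\Sigma^{2^a}$ gives this sequence with $K^j(r,a+1)$ and $K^j(r,a)$ in place of $K^d_r$ and $K_r^{d'}$. Proposition 3.1 identifies the first group with $K_r^d$, and the second with $K_r^{d'}$ if $j<2^a$. If $j\ge2^a$, then $d'=j$ and (1) gives the identification. The last assertion is Lemma 2.1(d). ∎

## 4. On the connecting morphisms

### 4.1. The lambda algebra

We recall the following from [BC70], [Ra86, §3.3] and [Ri09]. The generator $\lambda_i$ of $\Lambda$ has length $1$ and weight $i+1$, and
$$\partial\lambda_n=\sum_{j\ge1}\binom{n-j}{j}\lambda_{n-j}\lambda_{j-1}.$$
The monomials $\lambda_{i_1}\cdots\lambda_{i_s}$ with $i_{k+1}\le2i_k$ form a basis. Those with $i_1<n$, together with $1$, span a subcomplex $\Lambda(n)$. In length $s$ and weight $t$,
$$H^{s,t}\Lambda=\mathrm{Ext}^{s,t}_{\mathcal A},\qquad H^{s,t}\Lambda(n)=\mathrm{Ext}^s(\Sigma^n,\Sigma^{n+t}).$$
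These groups agree for $t\le n$. If $y\in\Lambda(n)$ has weight $t$, then $y\Lambda(n+t)\subset\Lambda(n)$. In particular $\Lambda(n)$ is a subalgebra.

As a complex, $\Lambda(x)/\Lambda(x-1)$ is $\lambda_{x-1}\otimes\Lambda(2x-1)$. We write $[x]y$ for the class of $\lambda_{x-1}\otimes y$. The formula for $\partial$ and the product property give the following rule.

> (L) If $x$ is not a power of $2$ and $y\in\Lambda(x)$ is a cycle, then $\partial(\lambda_{x-1}y)$ has leading term $[x-2^{v(x)}]\,h_{v(x)}y$.

The module $X_r$ is reduced and $\Omega X_r=\Sigma^{2^r-1}$. By adjunction,
$$S^s(r,a)=H^{s,\,2^a-2^r}\Lambda(2^r-1).\tag{3}$$
This is zero for $a<r$. Counting weights shows that it is also zero for $s\ge1$ and $a\ge r+s$. The only basis element of weight $2^r$ outside $\Lambda(2^r-1)$ is the cycle $\lambda_{2^r-1}$, so
$$S^s(r,r+1)=\mathrm{Ext}_{\mathcal A}^{s,2^r}\qquad(s\ne1).\tag{4}$$
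A minimal projective resolution of $X_r$ shows that $\mathrm{Ext}^s(X_r,X_k)=0$ whenever $S^s(r,a)=0$ for all $a\ge k$.

### 4.2. A vanishing line

Adams [Ad66] proved that $\mathrm{Ext}_{\mathcal A}^{s,t}=0$ for $s<t<3s-3$. We derive an unstable version by the double suspension filtration of [Ma75].

**Lemma 4.1.** *Let $n\ge3$ be odd.*

(a) *$H^{s,t}(\Lambda/\Lambda(n))=0$ for $t<3s+n-5$.*

(b) *$H^{s,t}\Lambda(n)=0$ for $s<t<3s-5$, and also for $s<t<3s-3$ if $n\ge5$.*

*Proof.* We use induction on $s$. Filter $\Lambda/\Lambda(n)$ with quotients $\Lambda(2i+1)/\Lambda(2i-1)$, where $2i\ge n+1$. The homology of such a quotient is assembled from $[2i]H\Lambda(4i-1)$ and $[2i+1]H\Lambda(4i+1)$. By (L), the classes $[2i+1]h_0^k$ and $[2i]h_0^{k+1}$ cancel. By (b) in length $s-1$, every remaining class of length $s$ has weight at least $2i+3(s-1)-3$. This proves (a). Part (b) follows from (a) in length $s-1$, Adams's theorem, and the exact sequence
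$$H^{s-1,t}(\Lambda/\Lambda(n))\to H^{s,t}\Lambda(n)\to\mathrm{Ext}_{\mathcal A}^{s,t}.\qquad∎$$

### 4.3. The special cases

When the length equals the weight, (3) is spanned by a power of $\lambda_0$.

**Lemma 4.2.** *Let $1\le r\le a$ and $s=2^a-2^r$. Then $\delta=0$ on $S^s(r,a)$, and the map $K^s(r,a)\to S^s(r,a)$ is zero.*

*Proof.* The product $\varepsilon_{a-1}\cdots\varepsilon_r\in\mathrm{Ext}^s(X_r,X_a)$ is essential. Suppose that $\mathrm{Ext}^s(X_r,X_{a+1})$ contained an essential class. Composing it with $\varepsilon_{r-1}\cdots\varepsilon_1$ would give a nonzero element of $\mathrm{Ext}^{2^a-2}(X_1,X_{a+1})$. But this group vanishes, because $\Lambda(1)$ is spanned by the powers of $\lambda_0$.

So every essential class of $\mathrm{Ext}^s(X_r,X_a)$ maps to the generator of $S^s(r,a)=\mathbb F_2$. Both assertions follow, since each element of $K^s(r,a)$ is a difference of two essential classes. ∎

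We use the following consequences of the descriptions of $\mathrm{Ext}_{\mathcal A}^{\le4}$ in [Ad60] and [Li08].

- $\mathrm{Ext}^2_{\mathcal A}$ has basis $h_i^2$ and $h_ih_k$ with $k\ge i+2$, and $h_i^2h_k\ne0$ for $k\geq i+2$.
- $\mathrm{Ext}_{\mathcal A}^{3,2^r}=0$ for all $r$, and $\mathrm{Ext}_{\mathcal A}^{4,2^r}=0$ for $r\ge3$.
- $\mathrm{Ext}_{\mathcal A}^{4,3\cdot2^r}$ is zero for $r=2$, and is spanned by $g_{r-2}$ for $r\ge3$.

**Lemma 4.3.** *Let $r\ge1$. Then $\delta=0$ on $S^s(r,a)$ if $s\le4$ or $a\le4$.*

*Proof.* By Lemma 4.2 we may assume $r\ge2$ and $s\ne2^a-2^r$. For $s\le4$ we need only consider $r<a<r+s$.

*Step 1: $S^3(r,r+2)=S^4(r,r+3)=0$.* We first observe that
$$2^k<t<2^{k+1}\ \text{ and }\ H^{2,t}\Lambda(n)\ne0\quad\Longrightarrow\quad n+t\ge2^{k+1}.\tag{5}$$
Indeed, the cycles of length $2$ and weight $t$ are spanned by $\partial\lambda_{t-1}$ and, if $t=2^k+2^i$ with $i\le k-2$, by $\lambda_{2^i-1}\lambda_{2^k-1}$. Their leading terms begin with $\lambda_{x-1}$ for $x=t-2^{v(t)}$ and $x=2^k-2^i$ respectively. These two values are distinct, and both are at least $2^{k+1}-t$.

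If $S^3(r,r+2)\ne0$, the filtration by first index gives $H^{2,t}\Lambda(2x-1)\ne0$ with $t=3\cdot2^r-x$ and $0<x<2^r$. This contradicts (5). If $S^4(r,r+3)\ne0$, two such steps give $H^{2,t}\Lambda(2x'-1)\ne0$ with $t=7\cdot2^r-x-x'$, $0<x<2^r$ and $0<x'<2x$. This also contradicts (5).

*Step 2: $S^4(r,r+2)$ embeds in $\mathrm{Ext}_{\mathcal A}^{4,t}$, where $t=3\cdot2^r$.* It suffices to show that $H^{3,t}(\Lambda/\Lambda(2^r-1))$ is spanned by the image of the cycle $\lambda_{2^r-1}^3$. In the spectral sequence of the filtration by first index, the relevant $E_1$-term is stable. It has basis $[t-2^i-2^k]h_ih_k$ with $k\le r$ and either $i=k$ or $i\le k-2$.

The element with $i=k=r$ is represented by $\lambda_{2^r-1}^3$. By (L), an element with $i=k<r$ is the leading term of a boundary. For $i\le k-2$, the representative $\lambda_{t-2^i-2^k-1}\lambda_{2^k-1}\lambda_{2^i-1}$ has a boundary with leading term $[t-2^{i+1}-2^k]h_i^2h_k$. These leading terms are nonzero in $E_1$ and lie in pairwise distinct filtrations, so no combination of these elements survives.

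*Step 3: the case $s\le4$.* By (4) and the first two steps, only $S^2(r,r+1)$ and, for $r\ge3$, $S^4(r,r+2)$ remain. Each has dimension at most one.

The class $\Phi^{r-1}\varepsilon_1\in\mathrm{Ext}^2(X_r,X_{r+1})$ is nonzero, and $\mathrm{Ext}^2(X_r,X_{r+2})=0$. So this class maps to a generator of $S^2(r,r+1)$. For $r\ge3$, the class $\Phi^{r-2}\varepsilon_2$ lifts to $\mathrm{Ext}^4(X_r,X_{r+2})$ by (4), while $\mathrm{Ext}^4(X_r,X_{r+3})=0$ by Step 1. So the lift maps to a generator of $S^4(r,r+2)$. In both cases $\delta=0$.

*Step 4: the case $a\le4$, $s\ge5$.* Lemma 4.1 leaves only $S^5(2,4)=H^{5,12}\Lambda(3)$. We have $\mathrm{Ext}_{\mathcal A}^{5,12}=0$. The $E_1$-term for $H^{4,12}(\Lambda/\Lambda(3))$ consists of $[9]h_0^3$ and $[6]h_0^2h_2$. By (L), the first maps to $[8]h_0^4$ and the second is hit by $[7]h_0h_2$. Hence $S^5(2,4)=0$. ∎

## 5. On the restriction to elementary subalgebras

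Let $\mathcal E_m\subset\mathcal A$ be the sub-Hopf algebra dual to $\mathbb F_2[\xi_m,\xi_{m+1},\dots]/(\xi_i^{2^m})$. Its cohomology is a polynomial ring, and it acts trivially on $X_k$ for $k\ge m$.

**Lemma 5.1.** *If $m\le r\le k$, every class of $K^j(r,k)$ restricts to zero over $\mathcal E_m$.*

*Proof.* We use induction on $j$. The inclusion $X_k\subset X_r$ splits over $\mathcal E_m$, so it suffices to treat $K^j(r,r)\cong K^j_r$. This is zero for $j<2^{r+1}$. Otherwise write $j=2^b+j'$ with $b>r$ and $j'<2^b$. By Proposition 3.1, each class of $K^j(r,r)$ is a Yoneda product with a factor in $K^{j'}(r,b)$. That factor restricts to zero by induction. ∎

**Proposition 5.2.** *Let $m\le r\le a$. If the image of $\mathrm{Ext}^s(\Sigma^{2^r},\Sigma^{2^a})\to H^s(\mathcal E_m)$ has dimension at least $2$, then $\delta\ne0$ on $S^s(r,a)$.*

*Proof.* The surjection $X_r\to\Sigma^{2^r}$ splits over $\mathcal E_m$, so the restriction of $S^s(r,a)$ has dimension at least $2$. By Lemma 5.1, the restriction of $\mathrm{Ext}^s(X_r,X_a)$ has dimension at most $1$. So the latter group does not map onto the former. ∎

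The following theorem is proved in the appendix.

**Theorem A.1.** *Let $m\ge2$, $q_m=2^m-1$ and $w_m=2^{m-1}q_m$. If*
$$q_ms+2^{7m+2}\le t\le w_ms-2^{7m+2},$$
*then the image of $\mathrm{Ext}_{\mathcal A}^{s,t}\to H^s(\mathcal E_m)$ has dimension at least $2$. For $m=2$, this is already true of the image of $H^{s,t}\Lambda(2^{16})$.*

**Corollary 5.3.** *There is a constant $C$ such that, whenever $C2^{5a/7}\le s+1\le2^a/3-C$, one has $\delta\ne0$ on $S^s(r,a)$ for some $r$.*

*Proof.* We may assume $a$ large. We check the hypothesis of Proposition 5.2 on overlapping ranges of $s$. The weight is $t=2^a-2^r$.

- Take $m=2$ and $r\in\{16,\,a-2,\,a-1\}$. Theorem A.1 covers $t/6+O(1)\le s\le t/3-O(1)$. The three intervals together cover $2^a/12+O(1)\le s\le2^a/3-O(1)$.
- Take $m=3$ and $r=a-2$. Classes of weight $2^r$ come from $\Lambda(2^r)$. Products of three of them cover $3\cdot2^a/112+O(1)\le s\le3\cdot2^a/28-O(1)$, because $H^*(\mathcal E_3)$ is a domain.
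- Take $r=a-1$ and $3\le m\le a/7-1$. Then $t=2^r$ and $2^{7m+2}\le t/16$, so we cover $17t/(16w_m)\le s\le15t/(16q_m)$. Consecutive intervals overlap. Their union reaches from $O(2^{5a/7})$ up to $15\cdot2^a/224$.

Since $15/224>3/112$ and $3/28>1/12$, these ranges overlap. ∎

## 6. Frobenius twist

The module $X_0$ is projective, so $K_0^d=0$ for all $d$. For $r\ge1$, Lemma 2.1(b) gives $K_r^d=0$ for $d\le3$.

### 6.1. The criterion

**Theorem 6.1.** *If no integer is critical for $d$, then $d\in\mathcal I$. If $a$ is the largest critical integer, then $d\in\mathcal I$ if and only if $2^{a+1}+d_a\in\mathcal I$, and $d\notin\mathcal I$ if $C2^{5a/7}\le d_a\le2^a/3-C$.*

*Proof.* Let $r\ge1$, write $d=2^{b+1}+j$ with $b\ge1$ and $0\le j<2^{b+1}$, and apply Corollary 3.2. Note that $d'_c=d_c$ for all $c<b$.

Suppose that $3j\ge2^b+5$. By (3) and Lemma 4.1, the groups $S^{j-1}(r,b)$ and $S^j(r,b)$ vanish except in the situation of Lemma 4.2. For $r=1$ this follows directly from the form of $\Lambda(1)$. Therefore
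$$K_r^d\cong K_r^{d'}\qquad\text{if } 3j\ge2^b+5.\tag{6}$$
If instead $b\le4$ or $j\le5$, Lemma 4.3 shows that $K_r^d$ embeds in $K_r^{d'}$. So $K_r^d$ embeds in $K_r^{d'}$ whenever $b$ is not critical. Induction and Lemma 2.1(c) prove the first assertion.

Now let $a$ be the largest critical integer. For $b>a$ with $2^{b+1}\le d$ we have $d_b\ge d_a\ge6$, and hence $3d_b\ge2^b+5$. Iterating (6) gives $K_r^d\cong K_r^{2^{a+1}+d_a}$ for all $r$. In the stated range of $d_a$, Corollaries 3.2 and 5.3 show that this group is nonzero for some $r$. ∎

### 6.2. The number of degrees

**Theorem 6.2.** *There is $\kappa>0$ with $\#(\mathcal I\cap[2^n,2^{n+1}))=\kappa\beta^n+O(2^{5n/7})$.*

*Proof.* Let $Y_n\subset[0,1)$ be the set of $j/2^n$ with $0\le j<2^n$ and $2^n+j\in\mathcal I$. By Theorem 6.1, $Y_n$ has $O(2^{5n/7})$ points in $[0,1/6)$. By (6), for all but a bounded number of points $x=j/2^n\ge1/6$,
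$$x\in Y_n\iff(2x\bmod1)\in Y_{n-1}.$$
Let $\mathbf u_n$ be the vector counting the points of $Y_n$ in $[\frac16,\frac13)$, $[\frac13,\frac23)$ and $[\frac23,1)$. Doubling maps these intervals bijectively onto $[\frac13,\frac23)$, $[\frac23,1)\cup[0,\frac13)$ and $[\frac13,1)$ respectively. Hence
$$\mathbf u_n=Q\,\mathbf u_{n-1}+O(2^{5n/7}),\qquad Q=\begin{pmatrix}0&1&0\\1&0&1\\0&1&1\end{pmatrix}.$$
The characteristic polynomial of $Q$ is $x^3-x^2-2x+1$. Its roots are $\beta$, $0.445\ldots$ and $-1.246\ldots$. Since $1.25<2^{5/7}<\beta$, the formula follows with some $\kappa\ge0$.

To see that $\kappa>0$, consider the integers $j<2^n$ such that $j\equiv31\pmod{32}$ and $(j\bmod2^b)/2^b\ge1/6$ for $5\le b\le n$. Put $d=2^n+j$. For $5\le a<n$, the number $3d_a-2^a$ is nonnegative and congruent to $29$ modulo $32$. So no $a$ is critical, and $d\in\mathcal I$. The counting vectors of these integers satisfy the recursion with no error term, starting from $(0,0,1)$ at $n=5$. As $Q$ is primitive, their number is at least a positive multiple of $\beta^n$. ∎

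### 6.3. The first failure

**Theorem 6.3.** *For $r\le1$, all the $\Phi_r^d$ are injective. One has $70\le D(2)\le74$ and $70\le D(3)\le72$. For $r\ge4$,*
$$D(r)=2^{r+2}+1+\min\{s\ge3:\mathrm{Ext}_{\mathcal A}^{s,2^r}\ne0\}=2^{r+2}+O(2^{5r/7}).$$

We first compute the kernel in a range.

**Proposition 6.4.** *Let $r\ge2$ and $d<2^{r+3}$, and put $s=d-2^{r+2}-1$. Then $\ker\Phi_r^d\cong\mathrm{Ext}_{\mathcal A}^{s,2^r}$ if $3\le s<2^r$, and $\ker\Phi_r^d=0$ otherwise.*

*Proof.* For $a\le r$, the morphism $\delta$ vanishes on $S^*(r,a)$ by (3) and Lemma 4.2. Corollary 3.2 then gives $K_r^d=0$ for $d<2^{r+2}$. For $2^{r+2}\le d<2^{r+3}$, it identifies $\ker\Phi_r^d$ with the image of $\delta$ on $S^s(r,r+1)$. By Lemmas 4.2 and 4.3, this image is zero unless $3\le s<2^r$.

By (4), it remains to show that $\delta$ is injective for such $s$. We have $K^s(r,r+1)\cong K_r^{2^{r+1}+s}=0$. So $\mathrm{Ext}^s(X_r,X_{r+1})$ is zero for odd $s$, and has dimension at most one for even $s$. In the even case it suffices to find an essential class in $\mathrm{Ext}^s(X_r,X_{r+2})$.

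If $s$ has at least two nonzero binary digits, a product of classes $\Phi^i\varepsilon_k$ provides one. If $s=2^k$ with $2\le k<r$, then $\mathrm{Ext}_{\mathcal A}^{s,2s}=0$ by Adams's vanishing theorem. By (4), $\Phi\varepsilon_k$ therefore lifts to $\mathrm{Ext}^s(X_{k+1},X_{k+3})$, and we apply $\Phi^{r-k-1}$. ∎

*Proof of Theorem 6.3.* For $r=1$, Lemma 4.2 shows that every $\delta$ vanishes, so $K_1^d=0$ for all $d$. Theorem 6.1 gives $D(r)\ge70$ for $r\ge2$.

Let $r\ge4$. Then $2^r$ equals $12n+4$ or $12n+8$ for some $n\ge1$. The towers detecting the image of $J$ in stems $8n+3$ and $8n+7$ are nonzero in filtration $4n+1$ [DM89]. So $\mathrm{Ext}_{\mathcal A}^{4n+1,2^r}\ne0$, and Proposition 6.4 gives the formula for $D(r)$. The estimate follows from the third case in the proof of Corollary 5.3. For $r=4$ the minimum is $s=5$, attained by $Ph_2$.

For $r=2,3$ we use the Curtis table [Ta85]. The class $Pc_0\in\mathrm{Ext}_{\mathcal A}^{7,23}$ is represented by a cycle $y\in\Lambda(3)$, and $d_0\in\mathrm{Ext}_{\mathcal A}^{4,18}$ by a cycle $y'\in\Lambda(7)$. Moreover $h_1Pc_0\ne0$ and $h_1^3d_0\ne0$. The cycle $\lambda_2\lambda_1y$ has nonzero image $[3]h_1Pc_0$ in $H(\Lambda(3)/\Lambda(2))$, so $S^9(2,5)\ne0$. The cycle $y'\lambda_1^3$ shows that $S^7(3,5)\ne0$.

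For $s=7,9$ we have $\mathrm{Ext}^s(X_r,X_5)\cong K_r^{32+s}=0$, so $\delta$ is injective on these two groups. By Corollary 3.2, $\Phi_2^{74}$ and $\Phi_3^{72}$ are not injective. ∎

**Question.** Can the lower bound $C2^{5a/7}$ in Theorem 6.1 be replaced by a constant?

## Appendix A. On the non-vanishing of the cohomology of the Steenrod algebra

We prove Theorem A.1. Fix $m\ge2$ and write $q=q_m$, $w=w_m$, and $|\cdot|$ for the weight. As in [Pa99], we use an auxiliary finite module for which a Lyndon–Hochschild–Serre spectral sequence has a vanishing plane. Steinberg modules were used by Mitchell [Mi85] to obtain modules free over finite subalgebras of $\mathcal A$.

### A.1. Invariants

Let $G$ be the group scheme of series $g=1+\sum_{i\ge1}g_i\phi^i$, multiplied by the rule $\phi c=c^2\phi$. Up to reversing the coproduct, its coordinate ring is the dual Steenrod algebra, so $H^*(G)=\mathrm{Ext}_{\mathcal A}$. All $G$-modules will be graded by weight.

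For a series or matrix, the exponent $(k)$ means that all coefficients are raised to the power $2^k$. Let $G_m$ be the kernel of $g\mapsto g^{(m)}$. Let $E\subset G_m$ be defined by $g_1=\dots=g_{m-1}=0$. Both are normal subgroups, and $E$ corresponds to $\mathcal E_m$.

For any series $g=\sum_{i\ge0}g_i\phi^i$, let $M(g)$ be the upper triangular matrix $(g_{u-i}^{2^i})_{i,u\ge0}$, and let $\bar g$ be its upper left $m\times m$ block. Both depend multiplicatively on $g$. On $E$, the nonzero entries of $M-1$ are additive functions $h_{i,u}$, with $0\le i<m$ and $u\ge i+m$. They freely generate the polynomial ring $R=H^*(E)$, and $h_{i,u}$ has degree $1$ and weight $2^u-2^i$. Let $\mathbf h$ be the matrix that they form, with columns $u\ge m$. Conjugation by $g$ acts on $R$ through the substitution
$$\mathbf h\longmapsto\bar g\,\mathbf h\,M(g^{(m)})^{-1}.\tag{7}$$

Let $Y$ consist of the first $m$ columns of $\mathbf h$. It is upper triangular, and its diagonal entries $y_i=h_{i,i+m}$ are invariants of weight $2^iq$. Write the last row of $\mathbf h$ as a series $\eta=\sum\eta_i\phi^i$, with $\eta_i=h_{m-1,2m-1+i}$. Then (7) gives
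$$Y\mapsto\bar g\,Y\,\overline{g^{(m)}}^{\,-1},\qquad \eta\mapsto\eta\,(g^{(2m-1)})^{-1}.$$
In particular $\eta_1\mapsto\eta_1+g_1^{2^{2m-1}}y_{m-1}$. The entry $\zeta=h_{m-2,2m-1}$ is sent to $\zeta+g_1^{2^{m-2}}y_{m-1}+g_1^{2^{2m-2}}y_{m-2}$. Substitution shows that
$$z=\zeta^{2^{m+1}}y_{m-1}^{2^m}+\eta_1^{2^m}y_{m-2}^{2^{m+1}}+\eta_1y_{m-1}^{3\cdot2^m-1}$$
is invariant. It is homogeneous, with $|z|<2^{3m+1}$ and $|z|\equiv2^{m-1}\pmod q$. For $m=2$ this invariant appears in [Pa99, §2].

The transformation rules also show that the upper triangular matrix
$$Z=Y\;Y^{(m)}\;\mathrm{adj}\big(\overline{\eta^{(1)}}\big)$$
transforms by $Z\mapsto\bar gZ$. Each column of $Z$ is homogeneous of degree less than $2^{m+2}$. The weight of $Z_{i,u}$ is $-2^i$ plus a constant depending on $u$. The diagonal entries are monomials in the $y_i$, of weight less than $2^{3m+1}$.

### A.2. Lifting invariants

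Let $\Delta_k$ be the lower right $k\times k$ minor of a generic $m\times m$ matrix, and put $\omega=\prod_{k=1}^{m-1}\Delta_k^{\,q}$. Under left multiplication by $SL_m$, the function $\omega$ generates a nonzero submodule $\mathrm{St}$ of the induced module of highest weight $(2^m-1)\rho$. That induced module is the $m$-th Steinberg module. It is simple, self-dual, and injective over the $m$-th Frobenius kernel of $SL_m$ [Ja03, II.3.18 and II.10.2].

Let $G$ act on $\mathrm{St}$ through $g\mapsto\bar g$. Then $\omega$ is invariant. Grade $\mathrm{St}$ by giving the variables of row $i$ the weight $-2^i$, and shift so that $\omega$ has weight $0$. The dual $V$ of $\mathrm{St}$ then lies in weights at least $-c$, where $c=m^22^{2m}$. The group $E$ acts trivially on $V$. The quotient $G_m/E$ is a closed subgroup of the Frobenius kernel of $SL_m$, so $V$ is injective over $G_m/E$.

Evaluation at $Z$ is a homogeneous $G$-map $\mathrm{St}\to R$, that is, an element $\nu\in(R\otimes V)^G$. Evaluation at $\omega$ is a $G$-map $\pi:V\to\mathbb F_2$, and
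$$\mu:=\pi(\nu)=\omega(Z)$$
is a monomial in the $y_i$ with $|\mu|<m^22^{4m}$.

**Lemma A.2.** *For $p>0$, the group $H^p(G/E,R^n\otimes V)$ vanishes in weights less than $2^m(p+n)-c$.*

*Proof.* Filter the monomials of $R^n$ by the sum of their row indices. By (7), this is a filtration by submodules, and $G$ acts on the graded pieces by $\mathbf h\mapsto\mathbf hM(g^{(m)})^{-1}$. In particular $G_m$ acts trivially on them. Since $V$ is injective over $G_m/E$, it suffices to bound the weights in
$$H^p(G/G_m,\ \mathrm{Sym}^{n_0}(W)\otimes U),\qquad U=\mathrm{Sym}^{n_1}(W')\otimes V^{G_m/E},\qquad n_0+n_1=n .$$
Here $W$ is spanned by row $0$ of $\mathbf h$, and $W'$ by the other rows. The module $U$ lies in weights at least $2qn_1-c$.

Consider the orbit map of the row vector $(1,0,0,\dots)$. It embeds $\mathrm{Sym}^{n_0}(W)$ in the injective module $\mathbb F_2[G/G_m]$, lowering weights by $qn_0$. Its image consists of the polynomials of degree at most $n_0$ in the coefficients of $(g^{(m)})^{-1}$. These coefficients have weight at least $2^m$, so the cokernel lies in weights at least $2^m(n_0+1)$.

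Our group is a quotient of $H^{p-1}$ of this cokernel tensored with $U$. By the normalized cobar complex, it lies in weights at least
$$qn_0+2^m(n_0+1)+2^m(p-1)+2qn_1-c\ \ge\ 2^m(p+n)-c.\qquad∎$$

Let $R_0\subset R$ be the image of $H^*(G)$. Define the *defect* of a bidegree $(s,t)$ to be $t-qs$.

**Proposition A.3.** *Let $\psi\in R^G$ be homogeneous, and let $\mu\psi$ have bidegree $(s,t)$ and defect $\Delta$. If $s\ge\Delta+c$, then $\mu\psi\in R_0$.*

*Proof.* The element $\psi\nu$ lies in the term $E_2^{0,s}$ of the spectral sequence
$$H^p(G/E,R^n\otimes V)\Rightarrow H^{p+n}(G,V).$$
Its weight satisfies $t\le2^ms-c$, so by Lemma A.2 the targets of its differentials vanish. It is therefore the restriction of a class of $H^s(G,V)$. Now apply $\pi$. ∎

### A.3. Proof of Theorem A.1

Put $B=2^{5m+1}$, which is at least $(m^2+4)2^{4m}$.

*Step 1: if $(s,t)$ has defect $\Delta\ge B$ and $s\ge\Delta+B$, then $\dim R_0^{s,t}\ge2$.* Choose $0\le n<q$ with $n|z|\equiv t\pmod q$. The elements $\mu z^n$ and $\mu z^{n+q}$ have weight at most $B$, and their defects are congruent to $\Delta$ modulo $q$.

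The class $y_1$ has defect $q$, so we can multiply each element by a power of $y_1$ to reach defect $\Delta$. The resulting degree is at most $(B+\Delta)/3\le s$. The class $y_0$ has defect $0$, so a power of $y_0$ then brings us to bidegree $(s,t)$. Both products lie in $R_0$ by Proposition A.3. They are independent, since their degrees in $\eta_1$ differ.

*Step 2: $y_{m-1}^N\in R_0$ for all $N\ge2B$.* By Proposition A.3, $\mu y_0^i\in R_0$ for $i\ge B$. The subring $R_0$ is stable under the Steenrod operations on the cohomology of cocommutative Hopf algebras [May70]. The total operation is multiplicative and sends $y_k$ to $y_{k+1}+y_k^2$, where $y_m=0$.

On a monomial in the $y_k$, the component of lowest degree therefore replaces $y_k$ by $y_{k+1}$ for $k<m-1$, and $y_{m-1}$ by its square. Doing this $m-1$ times turns $\mu y_0^i$ into $y_{m-1}^N$, with $N=i+|\mu|/q$. Every $N\ge2B$ arises in this way.

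*Step 3.* Let $(s,t)$ satisfy the hypothesis of the theorem, and let $\Delta$ be its defect. Note that $|y_{m-1}|=w$ and $2^{7m+2}>4Bw$. Put
$$N=\Big\lfloor\frac{\Delta-B}{w-q}\Big\rfloor\ge2B .$$
The bidegree $(s',t')=(s-N,\,t-Nw)$ has defect $\Delta'\in[B,B+w)$, and
$$s'\ge\frac{ws-t}{w-q}\ge4B\ge\Delta'+B .$$
By Step 1, $\dim R_0^{s',t'}\ge2$. Multiplying by $y_{m-1}^N$ gives $\dim R_0^{s,t}\ge2$.

Finally let $m=2$, so that $B=2^{11}$. Then $t'<3s'+B+6$, and by Lemma 4.1(a) every class of $\mathrm{Ext}_{\mathcal A}^{s',t'}$ comes from $\Lambda(B+11)$. The element $y_1^N$ is a product of powers $y_1^{N'}$ with $2B\le N'<4B$. These have weight less than $24B<2^{16}$, so their lifts come from $\Lambda(2^{16})$. Since $\Lambda(2^{16})$ is a subalgebra, the last assertion of the theorem follows. ∎
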